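\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\Zb}{\overline{\mathbf Z}}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\vp}{\varphi}
\newcommand{\Lvp}{{}^L\varphi}
\newcommand{\Lrho}{{}^L\rho}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
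\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title[Components of the moduli space of L-parameters]{Components of the moduli space of L-parameters: pinnings and arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotner determined the connected components of the moduli space of L-parameters of a $p$-adic group over any integral domain over $\Zb[1/p]$. We show that every such component is induced from the principal component attached to a tamely ramified quasi-split group, with no restriction on the group or on $p$. This settles a question about pinnings left open by Dat--Helm--Kurinczuk--Moss and by Cotner. We also determine the components over every connected $\bZ[1/p]$-algebra, and we give a sharp bound on the chains of congruences which hold a component together.
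\end{abstract}

\maketitle

\section{Introduction}

Fix a nonarchimedean local field $F$ with residue field of order $q$ and characteristic $p$, and a connected reductive $F$-group $G$. The L-parameters of $G$ are the points of a $\bZ[1/p]$-scheme $X=X_G=\underline{\mathrm Z}^1(W_F^0,\hat G)$, introduced in \cite{DHKM} and \cite{Zhu}. For a $\bZ[1/p]$-algebra $R$, the connected components of $X_R$ should cut the category of smooth $R$-representations of $G(F)$ into direct factors. A principle of Dat \cite{Dat1} predicts moreover that each factor is governed by the principal factor for some other $p$-adic group. On the dual side this raises two questions. What are the components of $X_R$? And does each of them come from the principal component for another group?

Let $D$ be a set of primes containing $p$, let $\Lambda_D=\Zb[D^{-1}]$, and let $I_D\subset I_F$ be the preimage of the maximal pro-$D$ subgroup of tame inertia. A \emph{finite parameter} is a continuous cocycle $\vp\colon W_F\to\hat G(\Qb)$ with finite image. Put
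\[
H_\vp=Z_{\hat G}(\Lvp(I_D))^0 .
\]
Write $\vp\sim_D\psi$ if some $\hat G(\Qb)$-conjugate of $\psi$ has the form $\rho\cdot\vp$, where $\rho\colon W_F/I_D\to H_\vp$ is a cocycle for the action $\Ad\Lvp$. The set $\Pi_D$ of equivalence classes is the set of conjugacy classes of admissible pairs $(\phi_D,\alpha_D)$ of \cite[\S4]{Cot}. It indexes a decomposition into open and closed subschemes
\begin{equation}\label{eq:decomp}
X_{\Lambda_D}=\coprod_{c\in\Pi_D}X_c ,
\end{equation}
which we recall in Section~\ref{ss:fibers}. The summand containing the trivial cocycle is called \emph{principal}. Let $D_R$ be the set of primes invertible in a ring $R$.

\begin{theorem}[Cotner {\cite[4.4]{Cot}}]\label{thm:cotner}
If $R$ is an integral domain over $\Zb[1/p]$ with $D_R=D$, then $X_c\otimes_{\Lambda_D}R$ is connected for every $c\in\Pi_D$.
\end{theorem}

The case $R=\Zb[1/p]$ was conjectured in \cite[4.3]{DHKM}. The proof begins by choosing $\vp$ in the class $c$ and expressing $X_c$ in terms of tame cocycles valued in $H_\vp$. One can arrange that $W_F$ preserves a Borel pair of $H_\vp$. But $H_\vp\rtimes W_F$ is presented as an L-group only when $W_F$ preserves a \emph{pinning}, and whether this can always be arranged is left open in \cite[\S4.1, footnote]{Cot}. Our first result is that it can.

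\begin{theorem}\label{thm:pinning}
Every $c\in\Pi_D$ contains a finite parameter $\vp_c\colon W_F\to\hat G(\Lambda_D)$ such that $\Ad\Lvp_c$ preserves a pinning of the split reductive $\Lambda_D$-group scheme $H_{\vp_c}$.
\end{theorem}

Thus $H_{\vp_c}$ is the dual group of a tamely ramified quasi-split $F$-group $G_c$, and $(h,\gamma)\mapsto(h\vp_c(\gamma),\gamma)$ is an L-embedding ${}^LG_c\to{}^LG$ over $\Lambda_D$. With $\vp_c$ as base point, the tame reduction of \cite[\S1.2]{DHKM} and \cite[\S4.2]{Cot} becomes
\[
X_c\cong\hat G\times^{C_c}X_{G_c}^{\mathrm{pr}} .
\]
Here $X_{G_c}^{\mathrm{pr}}$ is the principal summand for $G_c$, embedded by $\rho\mapsto\rho\vp_c$, and $C_c$ is its stabilizer in $Z_{\hat G}(\Lvp_c(I_D))$, a group with identity component $\hat G_c$.

For $D=\{p\}$, Theorem~\ref{thm:pinning} was known when $Z(\hat G)$ is smooth over $\bZ[1/p]$ \cite[\S1.2]{DHKM}, and in the setting of \cite{DF}, where the centralizer is a Levi subgroup. When $D$ contains all primes there is no obstruction; see \cite{HSX} for the resulting reduction to unipotent parameters.

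Our second result removes from Theorem~\ref{thm:cotner} both the hypothesis that $R$ is a domain and the hypothesis that $R$ is a $\Zb$-algebra. Let $\mu_D$ be the group of roots of unity whose order involves only primes in $D$.

\begin{theorem}\label{thm:base}
The action of $\Gal(\Qb/\bQ)$ on $\Pi_D$ factors through $\Gal(\bQ(\mu_D)/\bQ)=\prod_{r\in D}\bZ_r^\times$. Let $R$ be any $\bZ[1/p]$-algebra with connected spectrum, and take $D=D_R$. Then the connected components of $X_R$ are in natural bijection with the orbits on $\Pi_D$ of the image of the cyclotomic character
\[
\pi_1(\Spec R)\to\prod_{r\in D}\bZ_r^\times .
\]
In particular, each $X_c$ descends to $\bZ[D^{-1},\mu_D]$, and it is connected over every connected $\bZ[D^{-1},\mu_D]$-algebra $R$ with $D_R=D$.
\end{theorem}

No smaller field than $\bQ(\mu_D)$ works for all $G$ (Example~\ref{ex:cyc}). For $D=\{p\}$ we obtain the ring $\bZ[1/p,\mu_{p^\infty}]$, over which Dat--Fintzen \cite{DF} define the blocks of tame groups for large $p$.

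Finally, say that two connected components of $X_{\Qb}$ \emph{meet modulo $\ell$} if their closures in $X_{\Zb[1/p]}$ share a point of characteristic $\ell$. Theorem~\ref{thm:cotner} joins any two components of $(X_c)_{\Qb}$ by some chain of such meetings. We make this quantitative.

\begin{theorem}\label{thm:chain}
Let $a$ be a component of $(X_c)_{\Qb}$. There is a finite set of primes outside $D$ such that, for every enumeration $\ell_1,\dots,\ell_m$ of this set, there are components $a=a_0,a_1,\dots,a_m\ni\vp_c$ with $a_{i-1}$ meeting $a_i$ modulo $\ell_i$. Hence any two components of $(X_c)_{\Qb}$ are joined by a chain which uses each prime at most twice.
\end{theorem}

Here ``twice'' cannot be replaced by ``once'' (Example~\ref{ex:twice}).

Our proofs use the results of \cite{DHKM} listed in Theorem~\ref{thm:dhkm}, but not Theorem~\ref{thm:cotner}. They go as follows.
\begin{enumerate}
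\item (Section~\ref{ss:obstruction}, Appendix~\ref{app}) Show that the $\ell$-part of the obstruction to preserving a pinning is compatible with taking fixed points of a solvable group of order prime to $\ell$.
\item (Section~\ref{ss:construction}) The obstruction vanishes for $\hat G$, hence for $H_\vp$. Use this to construct $\vp_c$.
\item (Section~\ref{ss:normal}) Put the parameters of $G_c$ in a normal form from which the primes can be removed one at a time.
\item (Sections~\ref{ss:connected}--\ref{ss:descent}) Extend to connected bases, compute the Galois action, and descend.
\end{enumerate}
The main point is (1). For Levi subgroups it rests on the formula of Langlands--Shelstad \cite{LS} for products of Tits lifts, used as in Kaletha's treatment of twisted Levi subgroups \cite{Kal}. We reduce the general case to Levi subgroups, tensor products in type A, and one case in each of types $\mathrm E_6$ and $\mathrm E_7$. Step (3) is a variant of the arguments for pinned tame actions in \cite{DHKM} and \cite[\S5.4]{Dat2}.

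\subsection{Notation}
The pinned group $\hat G$ is defined over $\bZ[1/p]$, and $W_F$ acts on it through a finite quotient $W$. We regard $\Lvp$ as a homomorphism to $\hat G\rtimes W$. We fix a generator $s$ of tame inertia and a Frobenius $\Fr$, so $\Fr\,s\,\Fr^{-1}=s^q$ in $W_F/P_F$. We write $\approx$ for $\sim_D$ when $D$ is the set of all primes, and $\equiv_\ell$ when $D$ omits only $\ell$. If $\ell\notin D$, then $\equiv_\ell$ implies $\sim_D$.

Algebraic groups are over $\Qb$ unless a base is named, and are identified with their $\Qb$-points. If $H$ is connected reductive, $H_{\mathrm{sc}}$ is the simply connected cover of its derived group. If $N$ acts on $H$, then $H^{N,0}$ is the identity component of $H^N$. A homomorphism $L\to H$ of connected reductive groups is \emph{full} if its image contains the derived group of $H$.

\section{Three examples}

The first example shows that Theorem~\ref{thm:pinning} really uses the pinning of $\hat G$. The other two give the sharpness claims made above.

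\begin{example}\label{ex:sl2}
Let $q$ be odd. Let $\Fr$ act trivially on $\SL_2$, and let $s$ act by $\Ad(t)$, where $t=\diag(\zeta,\zeta^{-1})$ and $\zeta^{q-1}=-1$. This is one of the actions considered in \cite[\S2]{Cot}. If twisting by a tame cocycle $\vp$ made it preserve a pinning, then $\vp(\Fr)$ and $\epsilon=\vp(s)t$ would be central. The cocycle relation would then read $-\epsilon=\epsilon^q$, which is impossible. By Theorem~\ref{thm:pinning}, this action never arises by tame reduction from an L-group.
\end{example}

\begin{example}\label{ex:cyc}
For $\GL_n$, the class of a finite parameter in $\Pi_D$ is the isomorphism class of its restriction to $I_D$. We claim that every $u\neq1$ in $\prod_{r\in D}\bZ_r^\times$ moves such a class for some $n$.

If $u_p\ne1$, take a finite order character of $F^\times$ whose order on $1+\mathfrak m_F$ is large. If $u_p=1$, choose a power $m$ of a prime in $D-\{p\}$ with $u\not\equiv1\pmod m$, and let $K=F(\mu_m)$. Choose a finite order character $\chi$ of $K^\times$ which has order $m$ on the Teichm\"uller representatives, and whose restriction to $1+\mathfrak m_K$ has trivial stabilizer in $\Gal(K/F)$. On $I_D$, the character $\chi^u$ differs from every $\Gal(K/F)$-conjugate of $\chi$. So $u$ moves the class of $\Ind_{W_K}^{W_F}\chi$.
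\end{example}

\begin{example}\label{ex:twice}
Let $q=11$ and $D=\{11\}$. The tame components of $(X_{\GL_2})_{\Qb}$ are indexed by the eigenvalues of $s$, that is, by multisets $\{x,y\}$ stable under $q$th powers. Components meeting modulo $\ell$ have the same prime-to-$\ell$ part.

Put $a=\{\zeta_5,\zeta_5^{-1}\}$ and $b=\{\zeta_3,\zeta_3^{-1}\}$. No component has $5$-part $a$ and $3$-part $b$, since the $3$-part forbids $x^q=x$ and the $5$-part forbids $x^q=y$. So if a chain from $a$ to $b$ uses each prime at most once, it uses $5$ before $3$. From $b$ to $a$ it must use $3$ before $5$. Therefore, for $\GL_2\times\GL_2$, every chain between the components $(a,b)$ and $(b,a)$ of the principal summand repeats a prime.
\end{example}

\section{Preliminaries}

\subsection{Geometric fibers}\label{ss:fibers}

\begin{theorem}[Dat--Helm--Kurinczuk--Moss]\label{thm:dhkm}
\leavevmode
\begin{enumerate}
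\item $X$ is a disjoint union of flat affine $\bZ[1/p]$-schemes of finite type.
\item Every connected component of $X_{\Qb}$ contains a finite parameter. Two finite parameters $\vp,\psi$ lie in the same component if and only if $\vp\approx\psi$.
\item Let $\ell\ne p$ and embed $\Qb$ in $\Qb_\ell$. Every connected component of $X_{\Zb_\ell}$ has connected special fiber. Two finite parameters $\vp,\psi$ lie in the same component if and only if $\vp\equiv_\ell\psi$.
\item Every class in $\Pi_{\{p\}}$ contains a finite parameter valued in $\hat G(\Zb[1/p])$.
\item If a finite parameter $\vp$ is valued in $\hat G(\Lambda_D)$, then $H_\vp$, formed over $\Lambda_D$, is a split reductive group scheme.
\end{enumerate}
\end{theorem}

These are \cite[4.1, 4.21, 4.8, 3.4, A.12--A.13]{DHKM} respectively; for (5) see also \cite[4.3]{Cot}. In (2), Frobenius may be moved freely in its coset under the connected centralizer of inertia. This coset is a component of a linear algebraic group, so it contains an element of finite order.

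For a component $a$ of $X_{\Qb}$, let $Y_a$ be its schematic closure in $X_{\Zb[1/p]}$. By (1), the $Y_a$ form a locally finite closed cover. By (3), if $a$ and $b$ meet modulo $\ell$ then $a\equiv_\ell b$. So the unions $X_c=\bigcup_{a\mapsto c}(Y_a)_{\Lambda_D}$ are pairwise disjoint, hence open. This is \eqref{eq:decomp}.

\subsection{Pinnings}\label{ss:pinnings}

Let $\cH$ be a linear algebraic group whose identity component $H$ is reductive, and choose a pinning $(B,T,\{v_\alpha\})$ of $H$. The stabilizer $E(\cH)$ of the pinning is an extension
\[
1\to Z(H)\to E(\cH)\to\pi_0(\cH)\to1,
\]
whose class does not depend on the pinning. When $\cH=H\rtimes\Gamma$ for a given finite group $\Gamma$, we write $E(H)$. Suppose $f\colon\cJ\to\cH$ is full on identity components. Then a pinning of $\cJ^0$ induces one of $H$, and $f(E(\cJ))\subset E(\cH)$.

For $w$ in the Weyl group, let $n(w)$ be its Tits lift. The Tits lifts come from $H_{\mathrm{sc}}$ and generate a finite group of $\bZ$-points. The map $w\mapsto n(w)$ commutes with pinned automorphisms. If $\alpha$ and $w\alpha$ are both simple, then $\Ad(n(w))v_\alpha=v_{w\alpha}$ \cite[9.3.5]{Spr}. Finally, by \cite[2.1.A]{LS},
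\begin{equation}\label{eq:tits}
n(w)n(w')=\lambda(-1)\,n(ww'),\qquad
\lambda=\sum_{\alpha>0,\ w^{-1}\alpha<0,\ (ww')^{-1}\alpha>0}\alpha^\vee .
\end{equation}

Let $\mathcal A$ be an extension of a finite group by an abelian group $A$ such that $A/A_\tors$ is divisible. A \emph{torsion form} of $\mathcal A$ is a subgroup $\mathcal A_t$ with $A\mathcal A_t=\mathcal A$ and $A\cap\mathcal A_t=A_\tors$. Finite groups have no higher cohomology in the $\bQ$-vector space $A/A_\tors$. Hence torsion forms exist, they are all $A$-conjugate, and every torsion subgroup of $\mathcal A$ lies in one.

\subsection{Fixed points of solvable groups}\label{ss:fixed}

Let $\theta$ be an automorphism of finite order of a connected reductive group $H$. It preserves a Borel pair $(B,T)$ \cite[7.5]{St}. The group $H^{\theta,0}$ is reductive with maximal torus $T^{\theta,0}$, and $Z_H(T^{\theta,0})=T$ \cite[1.8]{DM}. If $H=H_{\mathrm{sc}}$, then $H^\theta$ is connected \cite[8.1]{St}.

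\begin{lemma}\label{lem:kac}
If $H$ is simple and adjoint and $H^{\theta,0}$ is semisimple, then the center of $H^{\theta,0}$ is killed by the order of $\theta$.
\end{lemma}

\begin{proof}
We use Kac coordinates; see \cite[Ch.~8]{Kac} or \cite{Ree}. There are generators $\beta_0,\dots,\beta_n$ of the rank $n$ character group of $T^{\theta,0}$, satisfying $\sum b_i\beta_i=0$ with all $b_i>0$. There are also integers $s_i\ge0$ such that $\sum b_is_i$ divides the order of $\theta$, and the $\beta_i$ with $s_i=0$ are the simple roots of $H^{\theta,0}$. In the semisimple case exactly one $s_i$ is nonzero, and the corresponding $b_i$ kills the center.
\end{proof}

Fix a prime $\ell$. Let $N$ be a finite solvable group of order prime to $\ell$ acting on $H$, and put $J=H^{N,0}$.

\begin{lemma}\label{lem:pi0}
The order of $\pi_0(H^N)$ is prime to $\ell$.
\end{lemma}

\begin{proof}
If $N_1$ is normal in $N$, then $H^N/(H^{N_1,0})^N$ embeds in $\pi_0(H^{N_1})$. So we may assume $N$ has prime order $r$. Let $Z$ be the kernel of $\tilde H=Z(H)^0\times H_{\mathrm{sc}}\to H$. The sequence $\tilde H^N\to H^N\to\rH^1(N,Z)$ is exact, and its last term is killed by $r$. The group $H_{\mathrm{sc}}^N$ is connected, and the norm map shows that $r$ kills $\pi_0((Z(H)^0)^N)$.
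\end{proof}

Let $A(H)=Z(H)[\ell^\infty]/Z(H)^0[\ell^\infty]$ be the $\ell$-primary part of $\pi_0(Z(H))$. For $z\in Z(H)[\ell^\infty]$, the average $(\prod_{n\in N}{}^nz)^{1/|N|}$ is an element of $H^N$ of $\ell$-power order. It lies in $Z(J)$ by Lemma~\ref{lem:pi0}, and in $Z(J)^0$ if $z\in Z(H)^0$. Averaging therefore defines
\[
j\colon A(H)\to A(J).
\]
This map is transitive with respect to normal subgroups of $N$. The next lemma is close to \cite[3.11]{DHKM}.

\begin{lemma}\label{lem:center}
The map $j$ is surjective.
\end{lemma}

\begin{proof}
We may assume $N$ has prime order $r$. The Levi subgroup $M=Z_H(Z(J)^0)$ is $N$-stable and contains $J$. Since $Z(M)=Z(H)Z(M)^0$, the map $A(H)\to A(M)$ is onto, and we may replace $H$ by $M$. Then $(\Lie H_{\mathrm{sc}})^N$ is semisimple.

It now suffices to show that every $z\in Z(J)[\ell^\infty]$ acts trivially on each simple factor $\mathfrak s$ of $\Lie H_{\mathrm{sc}}$. If $N$ does not stabilize $\mathfrak s$, this holds because $\Lie J$ projects onto $\mathfrak s$. Otherwise $z^r$ acts trivially on $\mathfrak s$ by Lemma~\ref{lem:kac}, and $r\ne\ell$.
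\end{proof}

\section{Reduction to tame L-groups}

\subsection{The obstruction}\label{ss:obstruction}

Keep the prime $\ell$, and let a finite group $\Gamma$ act on a connected reductive group $H$. Pushing out $E(H)$ along $Z(H)\to A(H)$ gives a class
\[
o(H)\in\rH^2(\Gamma,A(H)).
\]
It is compatible with restriction and inflation in $\Gamma$. If $f\colon L\to H$ is full and equivariant, then $f_*o(L)=o(H)$.

\begin{theorem}\label{thm:obstruction}
Let $N$ be a solvable normal subgroup of $\Gamma$ of order prime to $\ell$, and let $J=H^{N,0}$. Then $o(J)=j_*o(H)$.
\end{theorem}

We first treat Levi subgroups. No parabolic subgroup is assumed to be $\Gamma$-stable.

\begin{lemma}\label{lem:levi}
If $M$ is a $\Gamma$-stable Levi subgroup of $H$, then $A(H)\to A(M)$ sends $o(H)$ to $o(M)$.
\end{lemma}

\begin{proof}
Choose a pinning of $H$ for which $M$ is standard, and give $M$ the induced pinning. For $\gamma\in\Gamma$, choose $e_\gamma\in E(H)$ above $\gamma$. An element of $E(M)$ above $\gamma$ normalizes $T$, so it lies in $Tm_\gamma$, where $m_\gamma=n(w_\gamma)e_\gamma$ for some $w_\gamma$. If $\alpha$ is a simple root of $M$, then $e_\gamma\alpha$ and $w_\gamma e_\gamma\alpha$ are simple. So $m_\gamma$ preserves the pinning of $M$, and $m_\gamma\in E(M)$.

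By \eqref{eq:tits},
\[
m_\gamma m_\delta m_{\gamma\delta}^{-1}=\lambda(-1)\,e_\gamma e_\delta e_{\gamma\delta}^{-1},
\]
where $\lambda$ is the sum of $\alpha^\vee$ over the roots with $\alpha>0$, $m_\gamma^{-1}\alpha<0$ and $m_{\gamma\delta}^{-1}\alpha>0$. No root of $M$ occurs in this sum. The Weyl group of $M$ preserves the sign of every other root and is normalized by all $m_\gamma$, so it fixes $\lambda$. Hence $\lambda$ is a cocharacter of $Z(M)^0$, and $\lambda(-1)$ is trivial in $\pi_0(Z(M))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
We induct on $(\dim H,|\Gamma|)$, ordered lexicographically. The maps $H_{\mathrm{sc}}\to H$ and $H_{\mathrm{sc}}^{N,0}\to J$ are full and commute with averaging. So we may assume $H=H_{\mathrm{sc}}$.

Suppose $H$ has several simple factors. Let $H_i$ run through representatives of their $\Gamma$-orbits, let $\Gamma_i$ be the stabilizer of $H_i$, and put $J_i=H_i^{N\cap\Gamma_i,0}$. Then $J$ projects onto $J_i$, and $A(J)=\prod_i\Ind_{N\Gamma_i}^\Gamma A(J_i)$. As $[N\Gamma_i:\Gamma_i]$ is prime to $\ell$, Shapiro's lemma shows that
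\[
\rH^2(\Gamma,A(J))\to\prod_i\rH^2(\Gamma_i,A(J_i))
\]
is injective. It sends $o(J)$ to $(o(J_i))_i$. The kernel of averaging on $A(H)$ has no $N$-cohomology, hence no $\Gamma$-cohomology. So $o(H)$ is represented by a cocycle valued in $A(H)^N$. All the averages fix such values and their projections. Thus $j_*o(H)$ is sent to $(j_*o(H_i))_i$, and we conclude by induction.

Now let $H$ be simple. We may assume $\Gamma\subset\Aut(H)$ and $N\neq1$. Let $N_1\subset N$ be a minimal normal subgroup of $\Gamma$. The theorem holds for $H^{N_1,0}$ by induction, so by transitivity we may assume $N=N_1$. Let $S$ be an $\ell$-Sylow subgroup of $\Gamma$. Restriction to $NS$ is injective on $\rH^2(\Gamma,A(J))$, so by induction we may assume $\Gamma=NS$. We are then in one of the four cases of Proposition~\ref{prop:cases}.

In case (a), apply Lemma~\ref{lem:levi} and the induction hypothesis for $M$. In case (b), $A(J)=0$. In case (c), the class $o(L)$ maps to $o(H)$ under $f$, and to $o(J)$ under the projection $L\to J$. As $\dim U$ is prime to $\ell$, this projection agrees with $j\circ f$ on $A(L)$, and the result follows.

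In case (d), $\Gamma$ acts by inner automorphisms, since in type $\mathrm E_6$ the group $S$ has odd order. Thus $E(H)=\{(g^{-1},\Ad g):\Ad g\in\Gamma\}$ is the centralizer of $H$ in $H\rtimes\Gamma$. The map $j$ is induced by $Z(H)\subset Z(J)$, and it is bijective. In type $\mathrm E_6$, the group $\Gamma$ fixes the involution $x$, so each such $g$ lies in $Z_H(x)=J$. Hence $E(H)\subset E(J)$, which gives the result.

In type $\mathrm E_7$, let $K\subset H$ be the subgroup normalizing $J$ and its pinning. The $56$-dimensional representation of $H$ is symplectic, and $Z(H)=\{\pm1\}$ acts on it faithfully. Its restriction to $J$ is a sum of irreducibles of dimensions $18$, $18$ and $20$ \cite[\S2]{LiS}. So the last summand is nondegenerate and $K$-stable. Let $v$ be its highest weight vector, on which $K$ acts by a character $\chi$. Let $n_0\in J$ be the Tits lift of the longest element of the Weyl group of $J$. Then $K$ commutes with $n_0$ and $\langle v,n_0v\rangle\ne0$, so $\chi^2=1$. Thus $\chi$ is a retraction of $K$ onto $Z(H)$.

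Every element of $E(J)$ has the form $ke$ with $k\in K$ and $e\in E(H)$. The rule $ke\mapsto\chi(k)e$ is a well-defined homomorphism $E(J)\to E(H)$ over $\Gamma$. It induces $j^{-1}$ on $A(J)$, and this finishes the proof.
\end{proof}

\subsection{Construction of the base point}\label{ss:construction}

\begin{prop}\label{prop:base-point}
If $c\in\Pi_D$ contains a finite parameter $\vp$ valued in $\hat G(\Lambda_D)$, then Theorem~\ref{thm:pinning} holds for $c$.
\end{prop}

\begin{proof}
Let $\Gamma=\Lvp(W_F)$ act on $\hat G$ by conjugation, and put $N=\Lvp(I_D)$ and $J=H_\vp$. The map $\gamma=(g,w)\mapsto(g^{-1},\gamma)$ splits $E(\hat G)\to\Gamma$, so $o(\hat G)=0$ for every $\ell$. The group $N$ is solvable, and its order involves only primes in $D$. By Theorem~\ref{thm:obstruction}, $o(J)=0$ for every $\ell\notin D$. The same holds for the action of $\Gamma/N$ on $J$, because inflation is bijective for such $\ell$.

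Choose a pinning of $J$ over $\Lambda_D$, using Theorem~\ref{thm:dhkm}(5). The ring $\Lambda_D$ has trivial Picard group and divisible unit group. So $Z(J)$-torsors over it are trivial, and $J(\Lambda_D)\to J_{\mathrm{ad}}(\Lambda_D)$ is onto. The stabilizer of the pinning in $J(\Lambda_D)\rtimes\Gamma/N$ is therefore an extension of $\Gamma/N$ by $Z(J)(\Lambda_D)$. Let $E_t$ be a torsion form of it. This is an extension of $\Gamma/N$ by $Z(J)(\Qb)_\tors$.

We claim that $E_t$ splits after pullback to $\Delta=\Gal(F^{\mathrm{sep}}/F)/I_D$. The group $\Delta$ is an extension of $\hat\bZ$ by $\prod_{\ell\notin D}\bZ_\ell$. For a discrete $\ell$-primary module $Q$, the Hochschild--Serre spectral sequence gives
\[
\rH^2(\Delta,Q)\cong
\begin{cases}
0&\text{if }\ell\in D,\\
Q/\bigl((s-1)Q+(\Fr-q)Q\bigr)&\text{if }\ell\notin D.
\end{cases}
\]
If $Q=Z(J)^0[\ell^\infty]$ and $\Fr^n$ acts trivially on $Q$ with $n\geq1$, then $(\Fr-q)Q\supset(1-q^n)Q=Q$. So for $\ell\notin D$ the group $\rH^2(\Delta,Z(J)[\ell^\infty])$ injects into $\rH^2(\Delta,A(J))$. There our class becomes the inflation of $o(J)$, which is zero. This proves the claim.

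A continuous splitting has the form $\gamma\mapsto(\rho(\gamma),\gamma)$, where $\rho\colon\Delta\to J(\Lambda_D)$ is a cocycle with finite image. Then $\vp_c=\rho\cdot\vp$ has the required properties.
\end{proof}

\section{Proofs of the main theorems}

\subsection{A normal form}\label{ss:normal}

Suppose $\vp_c$ is as in Theorem~\ref{thm:pinning}. Let $W_F/I_D$ act on $J=H_{\vp_c}$ through $\Ad\Lvp_c$, and let $(B,T)$ be the Borel pair of the stable pinning. If $w$ is an $s$-fixed element of the Weyl group of $J$, let $\nu_w$ be the unramified cocycle with $\nu_w(\Fr)=n(w)$. Let $T_w$ be the torus $T$ with its action twisted by $\nu_w$.

\begin{lemma}\label{lem:normal}
Every component of $(X_c)_{\Qb}$ contains a parameter $t\nu_w\vp_c$, where $t$ is a cocycle $W_F/I_D\to T_w[n]$ and $n$ has no prime factor in $D$. This is a finite parameter valued in $\hat G(\Lambda_D)$. Moreover $\nu_w\vp_c\approx\vp_c$.
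\end{lemma}

\begin{proof}
The component contains $\rho\vp_c$ for some cocycle $\rho\colon W_F/I_D\to J$ with finite image. We stay in the component if we conjugate $\rho$ by $J$, or if we multiply $\rho(\Fr)$ on the left by an element of $C=Z_J(\Lrho(s))^0$.

After conjugation $\Lrho(s)$ preserves $(B,T)$. Then $\rho(s)\in T$, and $T^{s,0}$ is a maximal torus of $C$. The automorphism $\Ad\Lrho(s)$ has order prime to $q$, so $\Lrho(\Fr)$ normalizes $C$. Multiplying by an element of $C$, we may assume that $\Lrho(\Fr)$ normalizes $T^{s,0}$, and hence also its centralizer $T$. Thus $\rho(\Fr)\in Tn(w)$ for some $w$. The relation $\Fr\,s\,\Fr^{-1}=s^q$ shows that $s^q$ fixes $w$, and so $s$ does. Hence $\rho=t\nu_w$ for a cocycle $t$ valued in $T_w$.

Let $T'\subset T$ be the group of torsion points whose order has no prime factor in $D$. Then $T/T'$ is uniquely $\ell$-divisible for all $\ell\notin D$, so $\rH^1(I_F/I_D,T/T')=0$. After conjugating by $T$ we may assume $t(I_F)\subset T'$. The image of $t(\Fr)$ in $T/T'$ is then fixed by $s$. So it is a norm for the action of $s$, and it lifts to $T^{s,0}\subset C$. We may therefore assume $t(\Fr)\in T'$ as well, which proves the first two claims.

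For the last claim, $n(w)$ lies in the image of the connected group $J_{\mathrm{sc}}^s$, and this image centralizes $\Lvp_c(I_F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinning}]
For $D=\{p\}$, combine Theorem~\ref{thm:dhkm}(4) with Proposition~\ref{prop:base-point}. Lemma~\ref{lem:normal} then shows that every component of $X_{\Qb}$ contains a finite parameter valued in $\hat G(\Zb[1/p])$. So Proposition~\ref{prop:base-point} applies to every $D$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Choose $t\nu_w\vp_c\in a$ as in Lemma~\ref{lem:normal}. Let $\ell_1,\dots,\ell_m$ be the primes dividing $n$, in any order, and write $t=t_1\cdots t_m$ with $t_i$ a cocycle of $\ell_i$-power order. Let $a_i$ be the component containing $t_{i+1}\cdots t_m\nu_w\vp_c$. The cocycle $t_i$ is trivial modulo every prime of $\Lambda_D$ above $\ell_i$, so $a_{i-1}$ meets $a_i$ modulo $\ell_i$. Finally, $a_m$ contains $\nu_w\vp_c$, hence $\vp_c$.
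\end{proof}

\subsection{Connected bases}\label{ss:connected}

\begin{prop}\label{prop:connected}
Let $R$ be a $\Zb[1/p]$-algebra with connected spectrum and $D_R=D$. Then each $X_c\otimes_{\Lambda_D}R$ is connected.
\end{prop}

\begin{proof}
Let $e$ be a locally constant function on $X_R$, and let $a$ be a component of $X_{\Qb}$. The scheme $Y_a$ is flat and finitely presented over $\Zb[1/p]$, since it comes from a schematic closure over a Dedekind subring. It has a section, by the proof of Theorem~\ref{thm:pinning}. So $(Y_a)_R\to\Spec R$ is open and surjective.

Each geometric fiber of $Y_a$ lies in one component of the corresponding fiber of $X$. This is clear in characteristic $0$. In characteristic $\ell$ it follows from Theorem~\ref{thm:dhkm}(3), which also shows that this component depends only on the $\equiv_\ell$-class of $a$. Hence $e|_{(Y_a)_R}$ descends to a locally constant function on $\Spec R$, so it is a constant $e(a)$.

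If $\ell\notin D$, then $\Spec R$ has a point of characteristic $\ell$. So $a\equiv_\ell b$ implies $e(a)=e(b)$. By Theorem~\ref{thm:chain}, $e(a)$ depends only on the image of $a$ in $\Pi_D$.
\end{proof}

\begin{remark}
Cotner proves Theorem~\ref{thm:cotner} also for actions which only preserve a Borel pair of $\hat G$. Theorem~\ref{thm:pinning} fails for these by Example~\ref{ex:sl2}, but Proposition~\ref{prop:connected} remains true. In its proof, surjectivity of $Y_a$ is then supplied by purity \cite[3.1, 3.2]{Cot}, and the chains by Cotner's theorem for $R=\Lambda_D$.
\end{remark}

\subsection{The Galois action}\label{ss:galois}

Fix $\sigma\in\Gal(\Qb/\bQ)$ acting trivially on all roots of unity. We will show that $\sigma$ acts trivially on $\Pi_D$, by an induction parallel to that of Theorem~\ref{thm:obstruction}.

Let $\cH$, $H$ and the pinning be as in Section~\ref{ss:pinnings}. The pinning defines a split $\bQ$-form of $H$, and hence an action $\tau$ of $\sigma$ on $H$. This is the unique $\sigma$-semilinear automorphism fixing $T_\tors$ pointwise and fixing each $v_\alpha$. It commutes with pinned automorphisms. Given a torsion form $E_t$ of $E(\cH)$, we can therefore extend $\tau$ to $\cH=HE_t$ by the identity on $E_t$.

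Call the automorphisms $\Ad(h)\circ\tau$ with $h\in H$ \emph{standard}. This notion is independent of the choices, which are all $H$-conjugate. For example, the usual action of $\sigma$ on $\hat G\rtimes W$ is standard. Standard automorphisms act trivially on $\pi_0(\cH)$, and their restrictions to an open subgroup are exactly the standard automorphisms of that subgroup. They fix every finite normal subgroup pointwise, since such a subgroup centralizes $H$ and so lies in every $E_t$.

Call $f\colon\cJ\to\cH$ \emph{compatible} if $\tau_\cH f=f\tau_\cJ$ for some standard $\tau_\cH$ and $\tau_\cJ$. Then every standard $\tau_\cJ$ admits such a $\tau_\cH$, so compatible maps can be composed. A $\Gamma$-equivariant map $J\to H$ of connected groups is \emph{compatible over $\Gamma$} if $J\rtimes\Gamma\to H\rtimes\Gamma$ is compatible. This property is preserved by pullback along homomorphisms $\Gamma'\to\Gamma$ of finite groups.

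\begin{lemma}\label{lem:compatible}
Put $J=\cJ^0$. The map $f\colon\cJ\to\cH$ is compatible in each of the following cases.
\begin{enumerate}
\item The map $J\to H$ is full.
\item The map $f$ is an inclusion, and $J$ contains a maximal torus of $H$.
\item The map $f$ is an inclusion, and $J=Z_H(N)^0$ for a finite subgroup $N\subset\cJ$ which is filtered by normal subgroups of $\cJ$ with cyclic quotients.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $J\to H$ is defined over $\bQ$ for corresponding pinnings. Also $f$ carries a torsion form of $E(\cJ)$ into a torsion form of $E(\cH)$. So $f$ is compatible.

In case (3), let $(N_i)$ be the filtration, and factor $f$ through the groups $Z_H(N_i)^0\cdot\cJ$. This reduces us to the following case:
\begin{enumerate}
\item[(3$'$)] $J=Z_H(x)^0$ for some $x\in\cJ$ of finite order, and $\cJ$ normalizes $\langle\Ad x\rangle\subset\Aut(H)$.
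\end{enumerate}
We treat (2) and (3$'$) together. Choose a Borel pair $(B_J,T_J)$ of $J$. Its normalizer in $\cJ$ is an extension of $\pi_0(\cJ)$ by $T_J$. Let $P$ be a torsion form of it, containing $x$ in case (3$'$). In both cases $T=Z_H(T_J)$ is a maximal torus of $H$ normalized by $P$.

For a pinning of $H$ with torus $T$, the group $P'$ generated by $T_\tors$, the Tits lifts and $E_t$ is a torsion form of $N_\cH(T)$. Conjugating the pinning and $E_t$ by $T$, we may assume $P\subset P'$. Let $\Xi$ be the set of multiples of the Chevalley root vectors by roots of unity. Then $P'$ permutes $\Xi$, and $\tau$ fixes $P'$ and $\Xi$ pointwise. In particular $\tau$ preserves $J$, and hence $\cJ=JP$.

For each simple root $\beta$ of $J$ we choose a root vector $u_\beta$. In case (2), take $u_\beta\in\Xi$. In case (3$'$), take a nonzero sum $\sum_{y\in\langle\Ad x\rangle}y(v)$, where $v\in\Xi$ has weight $\beta$ for $T_J$. Two such sums are proportional, so they are supported on the same $x$-orbit of roots, and therefore they differ by a root of unity. In both cases $\tau$ fixes the $u_\beta$, and $P$ permutes them up to roots of unity. So every element of $P$ can be corrected by $(T_J)_\tors$ to preserve the pinning $(B_J,T_J,\{u_\beta\})$. Thus $P\cap E(\cJ)$ is a torsion form of $E(\cJ)$, and $\tau|_\cJ$ is standard.
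\end{proof}

Now let a finite group $\Gamma$ act on $H$, let $N$ be a solvable normal subgroup, and put $J=H^{N,0}$. For a prime $\ell$, let $S_\ell$ be an $\ell$-Sylow subgroup of $\Gamma$.

\begin{lemma}\label{lem:sylow}
Suppose $N$ is an $r$-group. Suppose that for each prime $\ell\neq r$ dividing $|\Gamma|$, either $J\to H$ is compatible over $NS_\ell$, or $Z(J)$ is finite of order prime to $\ell$. Then $J\to H$ is compatible over $\Gamma$.
\end{lemma}

\begin{proof}
Put $C=H^N$. By Lemma~\ref{lem:compatible}(3), there are standard automorphisms $\tau$ of $H\rtimes\Gamma$ and $\tau'$ of $C\rtimes\Gamma$ which agree on $C\rtimes S_r$. Then $\tau$ fixes $N$, so it preserves the normalizer $C\rtimes\Gamma$ of $N$. The automorphism $\theta=\tau\tau'^{-1}$ of $C\rtimes\Gamma$ is trivial on $C$ and on the quotient $\Gamma$. Hence $\theta(\gamma)=z(\gamma)\gamma$ for a cocycle $z\colon\Gamma\to Z(C)$, which is trivial on $S_r$. If $z$ is a coboundary, we can correct $\tau$ by an element of $Z(C)$ so that it extends $\tau'$. So it suffices to show that $z$ is a coboundary on $S_\ell$ for each $\ell\ne r$.

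Put $K=Z_C(J)$, which contains $Z(C)$. By Lemma~\ref{lem:pi0}, $\pi_0(C)$ is an $r$-group, and hence so is $K/Z(J)$. If $Z(J)$ is finite of order prime to $\ell$, then so is $Z(C)$, and we are done.

Otherwise the hypothesis gives $g\in H$ with $\theta=\Ad(g)$ on $J\rtimes NS_\ell$. As $\theta$ fixes $J$ and $N$, we have $g\in K$, and $z(\gamma)=g\cdot{}^\gamma g^{-1}$ for $\gamma\in S_\ell$. Compose the transfer $K\to Z(J)$ with the norm for $\pi_0(C)$. This gives a $\Gamma$-equivariant homomorphism $K\to Z(C)$ whose restriction to $Z(C)$ is the $r^k$th power map for some $k$. Applying it shows that $r^k$ kills the class of $z|_{S_\ell}$. So this class is trivial.
\end{proof}

\begin{prop}\label{prop:compatible}
The inclusion $f\colon J\to H$ is compatible over $\Gamma$.
\end{prop}

\begin{proof}
We induct on $(\dim H,|\Gamma|)$. The isogeny $Z(H)^0\times H_{\mathrm{sc}}\to H$ induces an isogeny on connected fixed points. Both are surjective and compatible by Lemma~\ref{lem:compatible}(1). So we may assume $H$ is the product of a torus and of simply connected simple groups. If $H$ is a torus, Lemma~\ref{lem:compatible}(1) applies.

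Suppose there are several factors $H_i$, with stabilizers $\Gamma_i$. Let the abstract group $\cJ=J\rtimes\Gamma$ act on $H$ through $\Gamma$, and put $\cH=H\rtimes\Gamma$. Compatibility says that $f$ and $\tau_\cH^{-1}f\tau_\cJ$ have the same class in the nonabelian cohomology set $\rH^1(\cJ,H)$. By Shapiro's lemma, this can be checked in the sets $\rH^1(J\rtimes\Gamma_i,H_i)$. The projection $H\to H_i$ is compatible over $\Gamma_i$, so it suffices that $J\to H_i$ be compatible over $\Gamma_i$. This map is a surjection onto $H_i^{N\cap\Gamma_i,0}$ followed by an inclusion to which induction applies.

Now let $H$ be simple. As in the proof of Theorem~\ref{thm:obstruction}, we may assume that $\Gamma\subset\Aut(H)$ and that $N$ is a minimal normal subgroup, hence an $r$-group. We verify the hypothesis of Lemma~\ref{lem:sylow}. If $NS_\ell\ne\Gamma$, it holds by induction. If $NS_\ell=\Gamma$, apply Proposition~\ref{prop:cases}.

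In case (a), $J\to M$ is compatible by induction, and $M\to H$ by Lemma~\ref{lem:compatible}(2). Case (b) is the second alternative of Lemma~\ref{lem:sylow}. In case (c), $J\to L$ is compatible by induction, and $L\to H$ by the argument for Lemma~\ref{lem:compatible}(1). In case (d), Lemma~\ref{lem:compatible}(2) applies.
\end{proof}

\subsection{Descent}\label{ss:descent}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $\vp$ be a finite parameter. The group $\Gamma=\Lvp(W_F)$ is solvable. Consider the factorization
\[
\Gamma\to\hat G^{\Gamma,0}\times\Gamma\to\hat G\rtimes\Gamma\to\hat G\rtimes W
\]
of its inclusion, where the last map is multiplication. The first map is compatible because its image is finite and normal. The second is compatible by Proposition~\ref{prop:compatible}, and the third by Lemma~\ref{lem:compatible}(1). So $\Ad(g)\circ\sigma$ fixes $\Gamma$ pointwise for some $g\in\hat G$, and ${}^\sigma\vp\sim_D\vp$. By the Kronecker--Weber theorem, the Galois action on $\Pi_D$ is therefore abelian.

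Let $\sigma'$ lie in the inertia group of a prime $\lambda$ of $\Zb$ above some $\ell\notin D$. The $\Lambda_D$-points $\vp_c$ and ${}^{\sigma'}\vp_c$ agree modulo $\lambda$, so they lie in the same summand. Hence the action is unramified at all primes outside $D$, and it factors through $\Gal(\bQ(\mu_D)/\bQ)$.

The Galois set $\Pi_D$ thus defines a $\bZ[D^{-1}]$-scheme $\underline\Pi$, a disjoint union of finite \'etale schemes. The components of $\underline\Pi_R$ are the orbits described in the theorem. The decomposition \eqref{eq:decomp} is a Galois-equivariant morphism $X_{\Lambda_D}\to\underline\Pi_{\Lambda_D}$. Taking invariants on coordinate rings, which are flat, we obtain a morphism
\[
X_{\bZ[D^{-1}]}\to\underline\Pi .
\]
It remains to show that the preimage in $X_R$ of a component $\Spec R_1$ of $\underline\Pi_R$ is connected.

Let $\Spec R'$ be a connected component of $\Spec(R_1\otimes_\bZ\Zb)$. It is an inverse limit of components of the finite free covers $\Spec(R_1\otimes_\bZ\mathcal O_K)$, for $K$ a number field. Each of these surjects onto $\Spec R_1$ with finite fibers, so $\Spec R'\to\Spec R_1$ is surjective. So is $\Spec R_1\to\Spec R$, and hence $D_{R'}=D$. The map $\Spec R'\to\underline\Pi_{\Lambda_D}$ picks out a single $c\in\Pi_D$. Then $X_c\otimes_{\Lambda_D}R'$ surjects onto our preimage, and it is connected by Proposition~\ref{prop:connected}.
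\end{proof}

\appendix

\section{Simple groups}\label{app}

This appendix classifies the minimal cases of the two inductions above. It uses only Sections~\ref{ss:pinnings} and~\ref{ss:fixed}.

\begin{prop}\label{prop:cases}
Let $H$ be simple and simply connected, and let $r\ne\ell$ be primes. Let $\Gamma=N\rtimes S$ be a finite subgroup of $\Aut(H)$, where $S$ is an $\ell$-group and $N$ is a minimal normal subgroup which is an elementary abelian $r$-group. Put $J=H^{N,0}$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $J$ lies in a proper $\Gamma$-stable Levi subgroup $M$ of $H$.
\item[(b)] $Z(J)$ is finite of order prime to $\ell$.
\item[(c)] $H=\SL(V\otimes U)$ and $J=\SL(V)$, where $\dim V>1$ and $\dim U>1$ is a power of $r$. The group $\Gamma$ acts on both factors of $L=\SL(V)\times\SL(U)$, and $f\colon L\to H$ is equivariant. For suitable pinnings, $f$ is defined over $\bQ$ and $f(E(L))\subset E(H)$.
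\item[(d)] $N=\langle\Ad x\rangle$ and $J=Z_H(x)$ for some $x\in H$ of order $r$. The center of $J$ has order $6$, and $(H,J,r,\ell)$ is $(\mathrm E_6,\mathrm A_1\mathrm A_5,2,3)$ or $(\mathrm E_7,\mathrm A_2\mathrm A_5,3,2)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $Z(J)^0\ne1$, then (a) holds with $M=Z_H(Z(J)^0)$. So assume that $J$ is semisimple and that (b) fails. By Lemma~\ref{lem:center}, $\ell$ divides $|Z(H)^N|$.

We first show that $N$ is inner. If not, it embeds in $\Out(H)$ by minimality. An outer involution inverts the center in types A and $\mathrm E_6$, the center is a $2$-group in type D, and triality fixes no nontrivial central element. So $Z(H)^N$ would be an $r$-group, a contradiction.

\smallskip
\emph{Type A.} Let $H=\SL_n$, and let $\tilde N\subset H$ be the preimage of $N$, so that $J=Z_H(\tilde N)^0$. As $J$ is semisimple, the standard representation is $\tilde N$-isotypic. Write it as $V\otimes U$, with $U$ irreducible and $V$ the multiplicity space. Then $J=\SL(V)$. The number $d=\dim U$ divides $|N|$, and $d>1$ because $N\neq1$. Also $\dim V>1$ because (b) fails.

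If $\Gamma$ is inner, put $\Theta=1$. Otherwise $\ell=2$ and $d$ is odd. In that case let $\Theta=\bZ/2$ act on each $\SL_m$ by $g\mapsto\Phi_m\,{}^tg^{-1}\Phi_m^{-1}$, where $\Phi_m$ is antidiagonal with entries $1,-1,1,\dots$. This action preserves the standard pinning. As $d$ is odd, the Kronecker product $\Phi_{n/d}\otimes\Phi_d$ equals $\Phi_n$, so $f$ is $\Theta$-equivariant.

Every $\gamma\in\Gamma$ has the form $\Ad(g)\theta$, with $\theta\in\Theta$ and $g$ normalizing $J$. The normalizer of $J$ in $\GL_n$ is the image of $\GL(V)\times\GL(U)$, so we may take $g=f(g')$ with $g'\in L$. The action of $\Gamma$ on $f(L)$ lifts to its universal cover $L$. The elements $(g'^{-1},\gamma)$ make up $E(L)$, and their images act on $H$ through $\Theta$. This gives (c).

\smallskip
\emph{Other types.} Now $Z(H)$ has prime power order, so it is a nontrivial $\ell$-group. Hence $N$ lifts uniquely to a subgroup of $H$, which we again call $N$. Let $1\ne x\in N$. The group $Z_H(x)$ is connected and contains both $N$ and $J$. So its connected center lies in $Z(J)$, and $Z_H(x)$ is semisimple.

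By the theorem of Borel--de Siebenthal (see \cite[\S2]{Ree}), $r$ is then a coefficient of the highest root. The diagram of $Z_H(x)$ is obtained from the extended diagram by deleting a node with that coefficient, and the center of $Z_H(x)$ has order $r|Z(H)|$. In types B, C and D this would force $r=2=\ell$. So $(H,Z_H(x),r,\ell)$ is one of the two quadruples in (d), for every $x\neq1$ in $N$. It remains to show that $N$ is cyclic.

The trace of $x$ on $\Lie H$ is $38-40=-2$ in type $\mathrm E_6$, and $43-45=-2$ in type $\mathrm E_7$. Averaging over $N$ gives
\[
\dim J=\frac{\dim H+2}{|N|}-2 .
\]
So $|N|$ divides $80$ in type $\mathrm E_6$ and $135$ in type $\mathrm E_7$. The group $(\bZ/2)^3$ has $7$ subgroups of order $2$, the group $(\bZ/2)^4$ has $35$ of order $4$, and $(\bZ/3)^3$ has $13$ of order $3$. In each case this number is prime to $\ell$. So $S$ would stabilize a proper nontrivial subgroup of $N$, contradicting minimality.

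Finally, suppose $N=\langle x,y\rangle$ has order $r^2$. All simple factors of $Z_H(x)$ have type A, so the connected centralizer $J$ of $y$ in $Z_H(x)$ is a Levi subgroup of $Z_H(x)$. Being semisimple, $J$ is all of $Z_H(x)$. Then $N$ lies in the center of $Z_H(x)$, which has order $6$. This is impossible, so $N$ is cyclic and (d) holds.
\end{proof}

\end{document}
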